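\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\H}{{\mathbb H}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\s}{{\mathfrak s}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\rad}{{\mathfrak r}}
\newcommand{\lev}{{\mathfrak l}}
\newcommand{\arrow}{\longrightarrow}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Tw}{\operatorname{Tw}}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\ev}{\operatorname{ev}}

\newtheoremstyle{bold}{\medskipamount}{\medskipamount}{}{}{\bfseries}{:}{ }{}
\theoremstyle{bold}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
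\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{pf}[1][Proof]{\noindent{\bf #1:} }{\ \rule{4pt}{4pt}\medskip}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\bf Locally homogeneous $SL(n,\H)$-manifolds\\[3mm]
have solvable models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\hspace{0.1\linewidth}
\begin{minipage}[t]{0.8\linewidth}
{\bf Abstract}\\
Let $M$ be a compact hypercomplex manifold with Obata holonomy in
$SL(n,\H)$, locally modelled on a simply connected homogeneous
space $X=G/H$. We prove that the solvable radical of $G$ is
transitive on $X$, and that $X$ is biholomorphic to $\C^{2n}$
for every induced complex structure. The stabilizer $H$ can be
arbitrary. If it is compact, $M$ is aspherical and its fundamental
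group is virtually polycyclic. We also show that a unimodular Lie
group with a left-invariant $SL(n,\H)$-structure is solvable.
In particular, a left-invariant hypercomplex structure on a
semisimple group is never Obata Ricci-flat.
\end{minipage}
}

{\small \tableofcontents}

\section{Introduction}

Manifolds with holonomy in $SL(n,\H)$ play the part of Calabi--Yau
manifolds in quaternionic geometry. They were studied by M.~Verbitsky
in \cite{V}. For their curvature and their subvarieties, see
\cite{IP} and \cite{SV}.

Recall that $M$ is {\bf hypercomplex} if it carries complex structures
$I,J,K$ with $IJ=-JI=K$. Then each operator $L=aI+bJ+cK$,
$a^2+b^2+c^2=1$, is a complex structure as well. It is called
{\bf induced}, and we write $L\in S^2$. There is exactly one
torsion-free connection for which $I,J,K$ are parallel, the
{\bf Obata connection} (\cite{Ob}). A hypercomplex manifold of real
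dimension $4n$ is an {\bf $SL(n,\H)$-manifold} if this connection
preserves a volume form. Hyperk\"ahler metrics of any signature
give examples.

\medskip

Many compact hypercomplex manifolds come from Lie groups, and the
holonomy has been examined for one class of groups after another.
All hypercomplex nilmanifolds are $SL(n,\H)$-manifolds (\cite{BDV}).
So are some solvmanifolds which are not nilmanifolds (\cite{AB}).
For non-solvable groups, the known results are negative.
The homogeneous manifolds of D.~Joyce (\cite{J}) are not
$SL(n,\H)$-manifolds (\cite{SV}), and their holonomy is studied
further in \cite{So} and \cite{BFGV}. The structure on
$SL(2k+1,\C)$ found in \cite{AGT} does not have holonomy in
$SL(n,\H)$ either.

This raises the question whether a compact locally homogeneous
$SL(n,\H)$-manifold must come from a solvable group. In complex
geometry the corresponding statement is false, because
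$\Gamma\backslash SL(2,\C)$ has trivial canonical bundle.
In Riemannian geometry it is true, because homogeneous Ricci-flat
metrics are flat (\cite{AK}). This argument is of no use here:
the Obata connection need not preserve a metric.

\medskip

We answer the question for all homogeneous models. Let us say that
a connected hypercomplex manifold $M$ is {\bf modelled on $(G,X)$}
if the following holds. The manifold $X$ is hypercomplex and simply
connected, $G$ is a Lie group with finitely many components acting
on $X$ effectively and transitively by hypercomplex automorphisms,
and $M$ has a hypercomplex atlas with values in $X$ and transition
maps in $G$. The atlas is not assumed to be complete, and $G$ is
not assumed to preserve a metric or a volume.

Denote by $\Tw(X)\arrow S^2=\C P^1$ the twistor space of $X$, with
fibers $(X,L)$. Let $\Sec(X)$ be the connected component of the
space of its holomorphic sections which contains the horizontal
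sections $\{x\}\times S^2$.

\begin{theorem}\label{main}
Let $M$ be a compact $SL(n,\H)$-manifold modelled on $(G,X)$. Then
\begin{description}
\item[(i)] The solvable radical of $G$ acts transitively on $X$.
\item[(ii)] For every $L\in S^2$, the manifold $(X,L)$ is
biholomorphic to $\C^{2n}$.
\item[(iii)] For all $L\neq L'$, the evaluation map
$\Sec(X)\arrow (X,L)\times(X,L')$ is biholomorphic.
\end{description}
\end{theorem}

\begin{pf} See Section \ref{compact}. \end{pf}

It follows that $M$ is rationally essential (Corollary \ref{essential}).
When the stabilizers are compact, $M$ is aspherical and $\pi_1(M)$
is virtually polycyclic (Theorem \ref{solvmanifold}).
For Lie groups, no compact quotient is needed.

\begin{theorem}\label{groups}
Let $G$ be a simply connected unimodular Lie group with a
left-invariant hypercomplex structure. Assume that the Obata
connection preserves a left-invariant volume form. Then $G$ is
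solvable, and (ii), (iii) hold for $X=G$.
\end{theorem}

\begin{pf} See Section \ref{compact}. \end{pf}

The closest earlier results concern flat connections. W.~Goldman and
M.~Hirsch (\cite{GH}) proved that, for a compact affine manifold with
parallel volume, the algebraic hull of the holonomy is transitive on
the affine space. They also proved that a left-invariant affine
structure with parallel volume on a unimodular group is complete.
Such a group is solvable by \cite{Au}. Theorems \ref{main} and
\ref{groups} are analogues of these statements for Obata connections
with arbitrary curvature. In the pseudo-hyperk\"ahler case, the
solvability in Theorem \ref{groups} follows from the theorem of
B.-Y.~Chu on symplectic groups (\cite{Chu}).

We borrow two ideas. The first is to combine the non-vanishing of the
volume class with the closedness of unipotent orbits, as in \cite{GH}.
The second is to follow this class through the relative Lie algebra
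cohomology of a maximal compact subgroup of the stabilizer, as in the
work on compact Clifford--Klein forms (\cite{KO}, \cite{BL},
\cite{Mor}). What the hypercomplex structure adds is an uncountable
family of factorizations of the volume form into two closed forms.
It produces more pairwise transversal subalgebras than a semisimple
Lie algebra can hold.

Theorem \ref{main} describes the model. When the stabilizers are not
compact, we do not claim that the developing map of $M$ is bijective,
or that $\pi_1(M)$ is virtually solvable.

\section{$SL(n,\H)$-manifolds and their models}

This section fixes the notation and reduces Theorem \ref{main} to
groups which preserve the volume. All manifolds are connected, and
$n\geq 1$.

The group $SL(n,\H)=GL(n,\H)\cap SL(4n,\R)$ is connected and perfect.
Hence it acts trivially on the line $\Lambda^{2n,0}_L(\H^n)$, for each
$L\in S^2$. Choose a non-zero vector in each of these lines.

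Let $X$ be a hypercomplex manifold with a parallel volume form $\Vol$.
The quaternionic frames of volume one form a principal
$SL(n,\H)$-bundle, preserved by the Obata connection. Therefore, our
choice gives a nowhere vanishing parallel form
\[ \Theta_L\in\Lambda^{2n,0}(X,L). \]
It is invariant under all hypercomplex automorphisms preserving
$\Vol$. Since the connection is torsion-free, $d\Theta_L=0$.

If $L\neq L'$, then $L-L'$ is a non-zero quaternion, hence an
invertible operator. This implies $T^{0,1}_L\cap T^{0,1}_{L'}=0$, and
\begin{equation}\label{product}
\Theta_L\wedge\Theta_{L'}=c(L,L')\Vol,\qquad c(L,L')\in\C\setminus 0.
\end{equation}

\begin{definition}
A {\bf special model} is a pair $(G,X)$, where $X$ is a simply
connected hypercomplex manifold with a parallel volume form $\Vol$,
and $G$ is a connected Lie group acting transitively on $X$ and
preserving $I,J,K$ and $\Vol$.
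\end{definition}

We fix a point $o\in X$ and denote its stabilizer by $H$. The group $H$
is connected, because $G$ is connected and $X$ is simply connected.

A manifold $M$ modelled on $(G,X)$ has a developing map
$\dev:\tilde M\arrow X$. This is a local hypercomplex isomorphism,
equivariant with respect to a homomorphism $\rho:\pi_1(M)\arrow G$.

\begin{claim}\label{reduction}
Let $M$ be a compact $SL(n,\H)$-manifold modelled on $(G,X)$. Then $X$
has a parallel volume form, invariant under $\rho(\pi_1M)$. Moreover,
a finite covering of $M$ is modelled on a special model $(G',X)$, where
$G'$ is a normal subgroup of the identity component of $G$.
\end{claim}

\begin{pf}
Being homogeneous, $X$ is everywhere locally isomorphic to $M$. So the
Obata connection on $\Lambda^{4n}X$ is flat, and $X$ has a parallel
volume form $\Vol$. The form $\dev^*\Vol$ is a constant multiple of
the lift of the parallel volume form of $M$. Therefore $\rho(\pi_1M)$
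preserves $\Vol$.

Passing to a finite covering, we may assume that $G$ is connected. It
multiplies $\Vol$ by a character $\chi:G\arrow\R^{>0}$. If $\chi=1$,
take $G'=G$. Suppose that $\chi\neq1$. If $\chi(H)=1$, then $\log\chi$
descends to a function on $X$ without critical points, invariant under
$\rho(\pi_1M)$. It gives a function without critical points on the
compact manifold $M$, which is absurd. Hence $\chi(H)=\R^{>0}$, and
$G':=\ker\chi$ is transitive. This group is connected, because
$G/G'\cong\R$, and it contains $\rho(\pi_1M)$.
\end{pf}

\section{The twistor family of subalgebras}\label{family}

Let $(G,X)$ be a special model. Write $\h_\R\subset\g_\R$ for the Lie
algebras of $H\subset G$, and $\h\subset\g$ for their
complexifications. Let $G_\C$ be the simply connected complex Lie group
with Lie algebra $\g$. It acts on $\Lambda^*\g^*$ through the coadjoint
representation. We identify $\Lambda^*\g^*$ with the complex of
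left-invariant forms on $G$. For $\xi\in\g$ we have the Cartan formula
\begin{equation}\label{cartan}
\xi\cdot\phi=d\iota_\xi\phi+\iota_\xi d\phi .
\end{equation}

Let $\p_L\subset\g$ be the preimage of $T^{0,1}_L$ under the projection
$\g\arrow\g/\h=T_oX\otimes\C$. For $L\neq L'$,
\begin{equation}\label{pair}
\p_L+\p_{L'}=\g,\qquad \p_L\cap\p_{L'}=\h,\qquad
\overline{\p_L}=\p_{-L}.
\end{equation}
Let $\theta_L\in\Lambda^{2n}\g^*$ be the pullback of $\Theta_L$ to $G$.
It is closed, and it is the product of a basis of the annihilator of
$\p_L$.

\begin{claim}\label{fixed}
The space $\p_L$ is a subalgebra. The corresponding connected subgroup
$P_L\subset G_\C$ fixes $\theta_L$.
\end{claim}

\begin{pf}
By \eqref{cartan}, $\xi\cdot\theta_L=0$ for all $\xi\in\p_L$. In
particular, $\ad\xi$ preserves the kernel of $\theta_L$, which is $\p_L$.
\end{pf}

For $L\neq L'$, consider the holomorphic map
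\[ w=w_{L,L'}:\ G_\C\arrow\Lambda^{4n}\g^*,\qquad
   w(g)=\theta_L\wedge(g\cdot\theta_{L'}). \]
Claim \ref{fixed} gives
\begin{equation}\label{equivariance}
w(agb)=a\cdot w(g),\qquad a\in P_L,\ \ b\in P_{L'}.
\end{equation}
The form $w(g)$ is non-zero exactly when the annihilators of $\p_L$ and
$\Ad(g)\p_{L'}$ meet trivially, that is, when
\begin{equation}\label{transversal}
\p_L+\Ad(g)\p_{L'}=\g.
\end{equation}
If this holds, the map $(a,b)\mapsto agb$ from $P_L\times P_{L'}$ to
$G_\C$ is a submersion, and the double coset $P_LgP_{L'}$ is open.

Let $C\subset H$ be a compact connected subgroup. Denote by $\g^C$ the
subalgebra of $\Ad(C)$-invariant elements, and by $Z_C\subset G_\C$ the
subgroup generated by $\exp(\g^C)$.

\begin{definition}
The model is {\bf $C$-transversal} if \eqref{transversal} holds for all
$g\in Z_C$ and all $L\neq L'$. It is {\bf transversal} if this is true
for $C=\{1\}$, that is, for all $g\in G_\C$.
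\end{definition}

\begin{claim}\label{factorization}
For a transversal model, $G_\C=P_LP_{L'}$ whenever $L\neq L'$.
\end{claim}

\begin{pf}
All double cosets are open, and $G_\C$ is connected.
\end{pf}

\section{Compact manifolds and Lie algebra cohomology}

Apart from Claim \ref{reduction}, the proof of Theorem \ref{main} uses
the compactness of $M$ only through the following statement.

\begin{proposition}\label{cohomology}
Let $(G,X)$ be a special model, and $C\subset H$ a maximal compact
subgroup. Assume that a compact manifold $M$ is modelled on $(G,X)$.
Then the model is $C$-transversal.
\end{proposition}

\begin{pf}
Since $H$ is connected, $C$ is connected and $H/C$ is contractible.
Consider the principal $H$-bundle
\[ {\cal P}=\pi_1(M)\backslash
   \{(x,g)\in\tilde M\times G\ |\ \dev(x)=g\cdot o\}\arrow M. \]
The Maurer--Cartan form $g^{-1}dg$ descends to a $\g_\R$-valued 1-form
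$\omega$ on ${\cal P}$. It satisfies the Maurer--Cartan equation, is
$H$-equivariant, and takes the value $\xi$ on the vertical field
generated by $\xi\in\h_\R$. As $H/C$ is contractible, ${\cal P}$
contains a principal $C$-subbundle ${\cal P}_C$.

Let $\Lambda^*(\g,C)\subset\Lambda^*\g^*$ be the differential graded
algebra of $C$-invariant forms which are killed by contraction with the
Lie algebra of $C$. For $\phi\in\Lambda^*(\g,C)$, the form
$\phi(\omega,\dots,\omega)$ on ${\cal P}_C$ is basic. It descends to a
form $\phi_M$ on $M$, and $\phi\mapsto\phi_M$ is a homomorphism of
differential graded algebras. By construction, $(\theta_L)_M=\Theta_L$.

For $\xi\in\g^C$, the contraction $\iota_\xi$ preserves
$\Lambda^*(\g,C)$. By \eqref{cartan}, $\xi$ acts on this complex and
acts by zero on its cohomology. Hence $Z_C$ acts trivially on the
cohomology. For $z\in Z_C$, the form $(z\cdot\theta_{L'})_M$ is
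therefore closed and cohomologous to $\Theta_{L'}$. Using
\eqref{product}, we obtain
\[ \int_M w(z)_M=\int_M\Theta_L\wedge\Theta_{L'}
   =c(L,L')\int_M\Vol\neq0 . \]
Thus $w(z)\neq0$.
\end{pf}

\section{The orbit of the volume form}

In this section we show that a $C$-transversal model is transversal.
We use the following classical facts, all over $\C$.

\begin{description}
\item[(a)] A semisimple Lie algebra has finitely many maximal proper
subalgebras, up to inner automorphisms. Indeed, such a subalgebra is
parabolic or semisimple (\cite{OV}, Chapter 6), and the semisimple
subalgebras fall into finitely many classes (\cite{Ri}).

\item[(b)] A connected linear algebraic group with unipotent radical $U$
is a semidirect product $U\rtimes D$, with $D$ reductive. We call $D$ a
{\bf reductive complement}. Any two reductive complements are conjugate
by an element of $U$, and every compact subgroup lies in one of them
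(\cite{Mos}).

\item[(c)] The orbits of a unipotent algebraic group in a linear
representation are Zariski closed (\cite{Bo}, Proposition 4.10).

\item[(d)] A linear Lie algebra and its algebraic hull have the same
derived algebra (\cite{Bo}, Corollary 7.9).
\end{description}

Let $(G,X)$ be a special model. Denote the radical of $\g$ by $\rad$,
and put $\s=\g/\rad$. Let $A$ and $A_L$ be the Zariski closures of
$\Ad(G_\C)$ and $\Ad(P_L)$ in $GL(\g)$. These groups are connected, and
$A_L$ fixes $\theta_L$. Let $U$ be the unipotent radical of $A$.

\begin{lemma}\label{levi}
For a $C$-transversal model, $\p_L+\rad=\g$ for all $L$ outside of a
countable set.
\end{lemma}

\begin{pf}
Let ${\cal O}$ be a conjugacy class of maximal subalgebras of $\s$. This
is a homogeneous manifold of the group $\Ad(G_\C)$, which contains
$\Ad(C)$. Since $C$ is compact, its fixed set ${\cal O}^C$ is a disjoint
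union of submanifolds, with tangent spaces $(T_\m{\cal O})^C$. For
$\m\in{\cal O}^C$, the map $\g\arrow T_\m{\cal O}$ is surjective and
$C$-equivariant. By averaging, $\g^C$ maps onto $(T_\m{\cal O})^C$.
Therefore the orbits of $Z_C$ in ${\cal O}^C$ are open, and there are
at most countably many of them. By (a), the $C$-invariant maximal
subalgebras of $\s$ form a countable number of $Z_C$-orbits.

For each $L$ with $\p_L+\rad\neq\g$, choose a maximal subalgebra
$\m_L\subset\s$ containing the image of $\p_L$. It contains the image
of $\h$, hence it is $C$-invariant. Suppose that $\m_L=z\cdot\m_{L'}$,
with $z\in Z_C$ and $L\neq L'$. Then $\p_L+\Ad(z)\p_{L'}$ maps into
$\m_L$, contrary to \eqref{transversal}. So distinct $L$ give distinct
$Z_C$-orbits.
\end{pf}

\begin{lemma}\label{complement}
For a $C$-transversal model and all $L$ outside of a countable set,
there is a reductive complement $D$ of $A$ such that
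$\Ad(C)\subset D\subset A_L$.
\end{lemma}

\begin{pf}
For $L\neq L'$, the subgroups $P_L$ and $P_{L'}$ generate $G_\C$, by
\eqref{pair}. So a non-trivial algebraic character of $A$ is trivial on
$A_L$ for at most one $L$. There are countably many characters. By
Lemma \ref{levi}, after removing a countable set we may assume that
$\p_L+\rad=\g$, and that no non-trivial character of $A$ is trivial
on $A_L$.

The algebra $\ad(\rad)$ is tangent to the radical $\operatorname{Rad}A$.
Hence the closed subgroup $A_L\cdot\operatorname{Rad}A$ contains
$\Ad(G_\C)$, and is equal to $A$. In other words, the image $B$ of $A_L$
in the reductive group $A/U$ generates $A/U$ together with its center.
Then $B$ contains the commutator subgroup of $A/U$. The quotient of
$A/U$ by $B$ is a torus without non-trivial characters, so $B=A/U$.

We have $\Ad(C)\subset A_L$, because $\h\subset\p_L$. By (b), $\Ad(C)$
lies in a reductive complement $D$ of $A_L$. The unipotent radical of
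$A_L$ maps to a normal unipotent subgroup of $A/U$, which is trivial.
So $D$ maps onto $A/U$. Finally, $D\cap U$ is a normal unipotent
subgroup of $D$, hence trivial.
\end{pf}

\begin{lemma}\label{closed}
Let $(G,X)$ be a special model. Assume that for some $L\neq L'$ and some
$g_0\in G_\C$, the form $w_{L,L'}(g_0)$ is non-zero and has a Zariski
closed $A$-orbit. Then the model is transversal.
\end{lemma}

\begin{pf}
Denote this orbit by $O$. By \eqref{equivariance}, $w_{L,L'}$ maps the
open set $P_Lg_0P_{L'}$ into $O$. If a polynomial $\Phi$ vanishes on
$O$, the holomorphic function $\Phi\circ w_{L,L'}$ vanishes on an open
set, hence on all of $G_\C$. Therefore $w_{L,L'}(G_\C)\subset O$. Since
$0\notin O$, the map $w_{L,L'}$ has no zeros.

In particular, $O$ is the orbit of $w_{L,L'}(1)$. For any other pair
$L_1\neq L_2$, the form $w_{L_1,L_2}(1)$ is a non-zero multiple of
$w_{L,L'}(1)$, by \eqref{product}. Its orbit is also closed. Applying
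the above argument to $L_1,L_2$ and $g_0=1$, we find that
$w_{L_1,L_2}$ has no zeros.
\end{pf}

\begin{theorem}\label{upgrade}
Let $C\subset H$ be a compact connected subgroup. Then a
$C$-transversal special model is transversal.
\end{theorem}

\begin{pf}
By Lemma \ref{complement}, there are $L\neq L'$ and reductive
complements $D\subset A_L$, $D'\subset A_{L'}$ of $A$, both containing
$\Ad(C)$. We show that they are conjugate under $Z_C$.

Consider the normal unipotent subgroup $U_1=U\cap[A,A]$ of $A$. Since
$[A,U]\subset U_1$, the group $U/U_1$ is central in $A/U_1$. By (b), $D$
and $D'$ are conjugate under $U$, so they have the same image in
$A/U_1$. Thus they are reductive complements of the same group
$U_1D=U_1D'$. Applying (b) again, we get
\[ D=uD'u^{-1},\qquad u\in U_1 . \]
For $k\in\Ad(C)$, the elements $k$ and $uku^{-1}$ belong to $D$ and have
the same image in $A/U$. Hence they are equal, and $u$ commutes with
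$\Ad(C)$. By (d), the Lie algebra of $[A,A]$ is $\ad[\g,\g]$. Therefore
$\log u=\ad\xi$ for some $\xi\in\g$. The operator $\log u$ commutes with
$\Ad(C)$, so we may replace $\xi$ by its average over $C$. Then
$z:=\exp\xi$ lies in $Z_C$, and $\Ad(z)=u$.

The form $w(z)=\theta_L\wedge(u\cdot\theta_{L'})$ is non-zero, because
the model is $C$-transversal. The group $D$ fixes the first factor,
since $D\subset A_L$. It fixes the second one, since
$D\subset uA_{L'}u^{-1}$. Hence
\[ A\cdot w(z)=UD\cdot w(z)=U\cdot w(z), \]
and this orbit is closed by (c). Lemma \ref{closed} now applies.
\end{pf}

\section{Uniformization of the model}

Throughout this section, $(G,X)$ is a transversal special model. We
replace $G$ by its universal covering. This does not change $\g$, $\h$
or $\p_L$, and gives a homomorphism $G\arrow G_\C$. The stabilizer $H$
is still connected.

\begin{proposition}\label{radical}
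The algebra $\h$ contains a Levi subalgebra of $\g$. The radical of $G$
is transitive on $X$.
\end{proposition}

\begin{pf}
By Lemma \ref{levi}, there are $L\neq L'$ such that $\p_L$ and $\p_{L'}$
both map onto $\s$. Their Levi subalgebras $\lev$, $\lev'$ then map
isomorphically onto $\s$, so they are Levi subalgebras of $\g$. By the
theorem of Malcev, $\lev=\Ad(g)\lev'$ for some $g\in G_\C$. Using Claim
\ref{factorization}, write $g=ab$ with $a\in P_L$, $b\in P_{L'}$. Then
\[ \lev\subset\p_L\cap\Ad(ab)\p_{L'}
   =\Ad(a)(\p_L\cap\p_{L'})=\Ad(a)\h . \]
So $\h$ contains the Levi subalgebra $\Ad(a^{-1})\lev$, and
$\h+\rad=\g$. The same equality holds for the real forms. Since the
radical of $G$ is normal, all its orbits in $X$ are open, and there is
only one.
\end{pf}

The next lemma is well known, and we include a proof for convenience.
Recall that a connected Lie subgroup of a simply connected solvable
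group is closed and simply connected.

\begin{lemma}\label{affine}
Let $R$ be a simply connected solvable complex Lie group, and
$N\subset R$ a connected complex subgroup. Then $R/N$ is biholomorphic
to $\C^k$, for some $k$.
\end{lemma}

\begin{pf}
We use induction on $\dim R$. By Lie's theorem, a non-trivial $R$ has a
normal subgroup $V\cong\C$, and $R/V$ is simply connected. If
$V\subset N$, pass to the quotient by $V$. Otherwise, the map
$V\rtimes N\arrow VN$ is a covering of a simply connected group, so
$V\cap N=\{1\}$. Then $R/N\arrow R/VN$ is a holomorphic principal
$V$-bundle. Its base is $\C^{k-1}$, by induction. The bundle is trivial,
because $H^1(\C^{k-1},{\cal O})=0$.
\end{pf}

\begin{proposition}\label{uniformization}
For every $L\in S^2$, the subgroup $P_L$ is closed, and the natural map
$\delta_L:G/H\arrow G_\C/P_L$ gives biholomorphisms
\[ (X,L)\cong G_\C/P_L\cong\C^{2n}. \]
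\end{proposition}

\begin{pf}
Choose a Levi subalgebra of $\g$ inside $\h$, and let $G_\C=R\rtimes S$
be the corresponding decomposition. The radical $R$ is simply connected.
Since $\h\subset\p_L$, we have $P_L=R_L\rtimes S$, where $R_L\subset R$
is the connected subgroup with Lie algebra $\rad\cap\p_L$. So $P_L$ is
closed, and $G_\C/P_L=R/R_L\cong\C^{2n}$ by Lemma \ref{affine}.

The map $\delta_L$ is well defined, because $H$ is connected. Its
differential at $o$ is the projection
$T_oX\arrow(T_oX\otimes\C)/T^{0,1}_L$, which is a complex linear
isomorphism with respect to $L$. By equivariance, $\delta_L$ is a local
biholomorphism.

We claim that all orbits of $G$ in $G_\C/P_L$ are open. Take
$g\in G_\C$, and put $\p=\Ad(g)\p_L$. By \eqref{pair},
$\bar\p=\Ad(\bar g)\p_{-L}$, where the bar denotes the conjugation with
respect to $\g_\R$. Transversality for the pair $L,-L$ and the element
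$g^{-1}\bar g$ gives $\p+\bar\p=\g$. For $\xi,\eta\in\p$ we have
\[ \xi+\bar\eta=(\xi-\eta)+(\eta+\bar\eta)\in\p+\g_\R . \]
Thus $\g_\R+\p=\g$, and the orbit of $gP_L$ is open.

Consequently, $G$ is transitive on $G_\C/P_L$. An equivariant local
diffeomorphism between homogeneous spaces is a covering. Since
$G_\C/P_L$ is simply connected, $\delta_L$ is bijective.
\end{pf}

The twistor space $\Tw(X)=X\times S^2$ is a complex manifold, and the
horizontal sections are holomorphic, with normal bundle
${\cal O}(1)^{2n}$ (\cite{Sa}). We obtain the other sections by
translating these.

\begin{proposition}\label{sections}
The action of $G$ on $\Tw(X)$ extends to a holomorphic action of $G_\C$,
which is transitive on $\Sec(X)$. For $L\neq L'$, the evaluation map
$\ev:\Sec(X)\arrow(X,L)\times(X,L')$ is biholomorphic.
\end{proposition}

\begin{pf}
The group $G$ acts on $\Tw(X)$ holomorphically and preserves each fiber.
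Complexifying the infinitesimal action, we make $\g$ act by holomorphic
vector fields tangent to the fibers. On the fiber over $L$, these are
the generators of the action of $G_\C$ on $G_\C/P_L$, by Proposition
\ref{uniformization}. So all of these fields are complete. By the
theorem of Palais (\cite{Pa}), a finite-dimensional Lie algebra of
complete vector fields integrates to an action of the simply connected
group. We get a holomorphic action of $G_\C$, and the stabilizer of the
point $(o,L)$ is $P_L$.

By Claim \ref{factorization}, $G_\C$ is transitive on
$Y:=(X,L)\times(X,L')$, with stabilizer $P_L\cap P_{L'}$. This
stabilizer is connected, because $Y$ is simply connected. Its Lie
algebra is $\h$, so it lies in $P_{L''}$ for every $L''\in S^2$. Hence
it fixes the horizontal section $\sigma_o$ through $o$. The translates
of $\sigma_o$ therefore define a holomorphic map $e:Y\arrow\Sec(X)$ with
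$\ev\circ e=\operatorname{Id}$.

Each translate has normal bundle ${\cal O}(1)^{2n}$. By Kodaira's
theorem (\cite{Ko}), the space of sections is smooth of dimension
$4n=\dim Y$ at such a point. So the image of $e$ is open. It is also
closed, being the fixed set of $e\circ\ev$. Since $\Sec(X)$ is
connected, $e$ is surjective, and it is inverse to $\ev$.
\end{pf}

\section{Compact locally homogeneous $SL(n,\H)$-manifolds}\label{compact}

\begin{pf}[Proof of Theorem \ref{main}]
By Claim \ref{reduction}, a finite covering of $M$ is modelled on a
special model $(G',X)$, and the radical of $G'$ lies in the radical of
$G$. This model is transversal, by Proposition \ref{cohomology} and
Theorem \ref{upgrade}. Assertions (i), (ii), (iii) are Propositions
\ref{radical}, \ref{uniformization} and \ref{sections}.
\end{pf}

\begin{pf}[Proof of Theorem \ref{groups}]
The pair $(G,G)$ is a special model with $\h=0$. The form $w(1)$ spans
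the top exterior power of $\g^*$. As $G$ is unimodular, this form is
fixed by $G_\C$, hence by $A$. Its orbit is a point, so the model is
transversal by Lemma \ref{closed}. By Proposition \ref{radical}, the
Levi subalgebra of $\g$ is zero. Assertions (ii) and (iii) follow from
Propositions \ref{uniformization} and \ref{sections}.
\end{pf}

\begin{corollary}\label{essential}
Let $M$ be a compact $SL(n,\H)$-manifold modelled on $(G,X)$. Then the
volume class of $M$ comes from $H^{4n}(\pi_1M,\R)$. In particular,
$\pi_1(M)$ is infinite. No $(M,L)$ contains a rational curve. If $G$ is
reductive, $M$ is finitely covered by a flat hyperk\"ahler torus.
\end{corollary}

\begin{pf}
Put $\pi=\pi_1(M)$. The closed $\pi$-invariant form $\Vol$ defines a
class in $H^{4n}(E\pi\times_\pi X,\R)$, and the developing map pulls it
back to the volume class of $M$. Since $X$ is contractible,
$E\pi\times_\pi X$ is a classifying space for $\pi$.

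A holomorphic map $\C P^1\arrow(M,L)$ lifts to $\tilde M$. Its
composition with the local biholomorphism
$\dev:\tilde M\arrow\C^{2n}$ is constant, so the map is constant.

If $G$ is reductive, its radical is a transitive group which is central
in the identity component $G^0$. The action is effective, so $G^0$ is
abelian and simply transitive. Thus $X=\H^n$, and a finite covering of
$M$ has an atlas whose transition maps are translations. A compact
manifold with such an atlas is a torus.
\end{pf}

When the stabilizer is compact, we can describe $M$ itself.

\begin{theorem}\label{solvmanifold}
Let $M$ be a compact $SL(n,\H)$-manifold modelled on $(G,X)$, with
compact stabilizer $H$. Then the universal covering of $(M,L)$ is
$\C^{2n}$, for every $L\in S^2$. A finite covering of $M$ has the form
$\Gamma_1\backslash S/T$, where $S\subset G$ is a connected solvable
group, $T\subset S$ a compact torus, and $\Gamma_1\subset S$ a discrete
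subgroup. In particular, $\pi_1(M)$ is virtually polycyclic.
\end{theorem}

\begin{pf}
The space $X$ has a $G$-invariant Riemannian metric, which induces a
complete metric on $M$. So $\dev$ is a covering, hence an isomorphism,
and $M=\Gamma\backslash X$ for a discrete subgroup $\Gamma\subset G$.
The first assertion is now Theorem \ref{main} (ii).

Passing to a finite covering, we assume that $G$ is connected. Its
radical $R$ is transitive, so $G/R$ is compact. By a theorem of
L.~Auslander (\cite{Ra}, Theorem 8.24), the closure of the image of a
discrete subgroup in $G/R$ has solvable identity component. Let
$S\subset G$ be the preimage of this component, for the subgroup
$\Gamma$. The group $S$ is closed, connected and solvable. The subgroup
$\Gamma_1=\Gamma\cap S$ has finite index in $\Gamma$, because a closed
subgroup of $G/R$ has finitely many components.

Since $S\supset R$, we have $X=S/T$, where $T=S\cap H$. This group is
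compact and solvable, and it is connected because $X$ is simply
connected. So it is a torus. Finally, a discrete subgroup of a connected
solvable Lie group is polycyclic (\cite{Ra}, Chapter III).
\end{pf}

The Ricci tensor of the Obata connection vanishes if and only if the
restricted holonomy lies in $SL(n,\H)$ (see \cite{IP}). For perfect
groups, Theorem \ref{groups} rules this out.

\begin{corollary}
Let $G$ be a non-trivial connected Lie group with
$[\g_\R,\g_\R]=\g_\R$, for instance a semisimple one. Then the Obata
connection of any left-invariant hypercomplex structure on $G$ has
non-zero Ricci tensor.
\end{corollary}

\begin{pf}
We may assume that $G$ is simply connected. If the Ricci tensor
vanishes, $G$ has a parallel volume form. A perfect group has no
non-trivial real characters. So this form is left-invariant, and $G$ is
unimodular. By Theorem \ref{groups}, $G$ is solvable, a contradiction.
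\end{pf}

\section{Examples}

The following examples show the limits of these results. In all of them,
the hypercomplex structure comes from right multiplication by
quaternions.

\begin{example}
The Hopf surface $\H^*/\langle2\rangle$ is a compact quotient of a
non-solvable group, and its Obata connection is flat. So it is not enough
in Theorem \ref{main} to assume that the restricted holonomy lies in
$SL(n,\H)$.
\end{example}

\begin{example}
The transformations
\[ (x,y)\mapsto(ax,\ |a|^{-1}y+b),\qquad a\in\H^*,\ \ b\in\H, \]
form a group which acts simply transitively on $\H^*\times\H$ and
preserves the Euclidean volume. This group contains $Sp(1)$. So
unimodularity is necessary in Theorem \ref{groups}, and compactness is
necessary in Theorem \ref{main}.
\end{example}

\begin{example}
Let $\Lambda\subset\R^2$ be a lattice preserved by
$\operatorname{diag}(\lambda,\lambda^{-1})$, with $\lambda>1$. The
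transformations
\[ (x,y,z)\mapsto
   (x+a,\ \lambda^{\operatorname{Re}a}y+b,\
    \lambda^{-\operatorname{Re}a}z+c),\qquad a,b,c\in\H, \]
act simply transitively on $\H^3$ and preserve the volume. Those with
$a\in\Z^4\subset\H$ and $(b,c)\in\Lambda\otimes\Z^4\subset\H^2$ form a
cocompact lattice (compare \cite{AB}). The quotient is an
$SL(3,\H)$-manifold whose fundamental group has exponential growth. So
``polycyclic'' cannot be replaced by ``nilpotent'' in Theorem
\ref{solvmanifold}.
\end{example}

\end{document}
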